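# Completely reachable automata: almost linear recognition and reset words of length 3n²/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferens and Szykuła showed that complete reachability of an $n$-state automaton over an alphabet $\Sigma$ can be decided in time $O(|\Sigma|n^2)$. They also showed that completely reachable automata have reset words of length at most $(2-o(1))n^2$. We reduce the running time to $O(|\Sigma|\,n\,\alpha(n))$, where $\alpha$ is the inverse Ackermann function, and the length to $\frac32n^2-4n+3$. For reaching a given $k$-subset, we lower the constant in their bound $2n(n-k)$ to $\frac32$ when the permutation letters act transitively, and to $\frac43$ when one letter is an $n$-cycle.

## 1. Introduction

An *automaton* consists of a set $Q$ of $n\ge2$ states and a finite alphabet $\Sigma$ whose letters act as maps $q\mapsto qa$ on $Q$. For a word $w$ and $S\subseteq Q$, we write $Sw$ for the image and $Sw^{-1}$ for the preimage of $S$. The *rank* of $w$ is $|Qw|$. A word of rank 1 is a *reset word*, and an automaton that has one is *synchronizing*. The Černý conjecture asserts that such an automaton has a reset word of length at most $(n-1)^2$.

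A set $S$ is *reached* by $w$ if $S=Qw$. The automaton is *completely reachable* if every nonempty set is reached by some word [1]. A word $w$ *extends* $S$ if $|Sw^{-1}|>|S|$, and it does so *properly* if also $S\subseteq Qw$. We call the automaton *transitive* if its permutation letters generate a transitive group on $Q$.

### Previous results

The best bounds I know of are the following. Write $\mathcal H_i$ for the $i$-th harmonic number.

* **Recognition.** Ferens and Szykuła [5] decide complete reachability in time $O(|\Sigma|n^2)$. For two letters, Casas and Volkov [2] achieve $O(n\log\log n)$.
* **Reset words.** For completely reachable automata, [5] gives the bound $1+2n(n-2)-n\mathcal H_{n-2}$. Zhu [12] gives $2n^2-7n+7$ for transitive synchronizing automata whose letters all have rank at least $n-1$. The leading coefficient is 2 even for automata with the full transformation monoid [5, 6]. When a letter is an $n$-cycle, the Černý bound holds [4].
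* **Reaching words.** In a completely reachable automaton, every nonempty $k$-subset is reached by a word of length at most $(n+\ell)(n-k)-n\mathcal H_{n-k}$, where $\ell\le n$ is the largest orbit size of the group generated by the permutation letters [5]. Don [3] conjectured the bound $n(n-k)$. Zhu [11] found binary completely reachable automata with an $(n-2)$-subset that needs length $\frac52n-3$. He also proved the bound $n(n-k)+n-1$ for the subclass of "standardized" binary automata.

### New results

**Theorem 1.** Complete reachability can be decided deterministically in time $O(|\Sigma|\,n\,\alpha(n))$ and space $O(|\Sigma|n)$. If the answer is negative, the algorithm lists the complements of all unreachable sets of maximum size.

This running time is within a factor $O(\alpha(n))$ of the size of the transition table.

**Theorem 2.** Suppose that an automaton is either

1. completely reachable, or
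2. transitive and synchronizing, with all letters of rank at least $n-1$.

Then every nonempty proper subset of $Q$ is extended by a word of length at most $\lfloor 3n/2\rfloor-1$. Consequently there is a reset word of length at most
$$1+(n-2)\left(\lfloor 3n/2\rfloor-1\right)\le\tfrac32n^2-4n+3 .$$

**Theorem 3.** Let $S$ be a nonempty $k$-subset of a completely reachable automaton.

1. If the automaton is transitive, then $S$ is reached by a word of length at most $\frac32n(n-k)$.
2. If some letter is an $n$-cycle, then $S$ is reached by a word of length at most
$$n\sum_{j\ge0}2^{-j}\left\lfloor\frac{n-k}{2^j}\right\rfloor\le\tfrac43n(n-k).$$

Part 2 covers all binary completely reachable automata with $n\ge3$, since one of their letters is an $n$-cycle [2].

The bounds in [5] come from properly extending words of length less than $2n$. Theorems 2 and 3 cannot be obtained by improving that estimate, because it is asymptotically exact.

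**Proposition 4.** For every power of two $n\ge4$, there is a binary completely reachable $n$-state automaton with a nonempty proper subset whose properly extending words all have length at least $2n-O(\sqrt n\log n)$.

Theorems 1 and 2 improve the algorithm and the reset bound of [5] for the whole class. We do not obtain the Černý bound. For reaching words, Theorem 3 treats $\ell=n$, the worst case of [5]. The constant $\frac32$ remains unproved when $n/2<\ell<n$.

### Sources of the methods

The closed sets of Section 2 adapt the witnesses of [5], and the forest in Section 3 is the reduction graph of [5]. The speed-up comes from propagating each arc only once per letter, as in the Hopcroft–Karp equivalence test [7].

The growing digraphs of Section 4 go back to Rystsov [8]. The first step of Lemma 6 and the counting of sinks appear for transitive groups in [12], and laminar families are used in [5]. The new point is that sinks and sources can be counted in one laminar family without overlap. Summing extension lengths according to the divisibility of set sizes, as in Section 6, is also used by Su [9] for Cayley graphs of $p$-groups.

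## 2. Closed sets

For a word $w$ put
$$\operatorname{excl}(w)=Q\setminus Qw,\qquad \operatorname{dupl}(w)=\{q:|qw^{-1}|\ge2\}.$$
For every $X\subseteq Q$,
$$|Xw^{-1}|-|X|=\sum_{q\in X}\left(|qw^{-1}|-1\right).\tag{1}$$

We work with complements. Say that $w$ *shrinks* $H$ if $|Hw^{-1}|<|H|$, and that it does so *properly* if also $\operatorname{excl}(w)\subseteq H$. Thus $w$ (properly) extends $S$ exactly when it (properly) shrinks $Q\setminus S$. Applying (1) to $Q\setminus H$ gives:
$$\text{if }\operatorname{excl}(w)\subseteq H,\text{ then }|Hw^{-1}|\le|H|,\text{ with equality iff }\operatorname{dupl}(w)\subseteq H.\tag{2}$$

For $t\in\{0,1,\dots,\infty\}$ define two families of subsets of $Q$:

* $\mathcal E_t$ consists of the sets that no word of length at most $t$ shrinks;
* $\mathcal F_t$ consists of the sets that no word of length at most $t$ properly shrinks.

Both families decrease as $t$ grows. The members of $\mathcal F_\infty$ are called *closed*. In particular, $Q$ is closed.

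**Lemma 5.**

(a) If $H\in\mathcal E_t$, $|u|\le t$ and $|Hu^{-1}|=|H|$, then $Hu^{-1}\in\mathcal E_{t-|u|}$.

(b) If $H\in\mathcal F_t$, $|u|\le t$ and $\operatorname{excl}(u)\subseteq H$, then $\operatorname{dupl}(u)\subseteq H$ and $Hu^{-1}\in\mathcal F_{t-|u|}$.

(c) If $\operatorname{excl}(vu)\subseteq H$, then $\operatorname{excl}(u)\subseteq H$. If moreover $\operatorname{dupl}(u)\subseteq H$, then $\operatorname{excl}(v)\subseteq Hu^{-1}$.

(d) Let $\mathcal B$ be a family of subsets of $Q$. Suppose that for every $B\in\mathcal B$ and every letter $a$ with $\operatorname{excl}(a)\subseteq B$, we have $\operatorname{dupl}(a)\subseteq B$ and $Ba^{-1}\in\mathcal B$. Then all members of $\mathcal B$ are closed.

(e) Let $h$ be the least size of a nonempty closed set. Every set of more than $n-h$ states is reachable, and a set of $n-h$ states is unreachable iff its complement is closed. In particular, the automaton is completely reachable iff $h=n$.

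*Proof.* (a) If $v$ shrinks $Hu^{-1}$, then $vu$ shrinks $H$.

(b) By (2), $\operatorname{dupl}(u)\subseteq H$ and $|Hu^{-1}|=|H|$. Suppose $v$ properly shrinks $Hu^{-1}$. Every $q\notin H$ has a $u$-preimage, which lies outside $Hu^{-1}$ and hence in $Qv$. So $\operatorname{excl}(vu)\subseteq H$, and $vu$ properly shrinks $H$. Therefore $|v|>t-|u|$.

(c) The first claim follows from $Qvu\subseteq Qu$. For the second, let $p\notin Hu^{-1}$. Then $pu\in Qvu$, and $p$ is the only $u$-preimage of $pu$. Hence $p\in Qv$.

(d) We show by induction on $|w|$ that $B\in\mathcal B$ and $\operatorname{excl}(w)\subseteq B$ imply $|Bw^{-1}|=|B|$. Let $w=va$. By (c), (2) and the hypothesis, $Ba^{-1}$ is a member of $\mathcal B$ of size $|B|$ that contains $\operatorname{excl}(v)$. Apply induction to $v$.

(e) If $S=Qw\ne Q$, then $w$ properly shrinks $Q\setminus S$. Conversely, if $Q\setminus S$ is not closed, some $w$ properly extends $S$. Then $S=(Sw^{-1})w$, so $S$ is reachable whenever the larger set $Sw^{-1}$ is. Both claims follow by downward induction on $|S|$. ∎

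In a digraph, a *sink* is a strong component that no arc leaves, and a *source* is one that no arc enters. Every nonempty vertex set that no arc leaves contains a sink.

## 3. Proof of Theorem 1

### The algorithm

We build a digraph $D$ on $Q$, starting with no arcs. We also generate triples $(p,q,a)\in Q\times Q\times\Sigma$, called *candidates*, by two rules.

* **(R1)** At the start, for each nonpermutation letter $a$, fix $e_a\in\operatorname{excl}(a)$ and generate $(e_a,q,a)$ for all $q\in\operatorname{dupl}(a)$.
* **(R2)** Whenever an arc $(p,q)$ is added to $D$, generate $(pa,qa,a)$ for all $a\in\Sigma$.

A candidate $(p,q,a)$ is *ready* if the strong component $V$ of $p$ in the current digraph is a sink and $\operatorname{excl}(a)\subseteq V$. To *examine* it means to add the arc $(p,q)$ if $q\notin V$, and to do nothing otherwise.

The algorithm examines ready candidates in any order, each at most once, until no unexamined candidate is ready. It then outputs the sinks of minimum size.

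### Correctness

We first show by induction that *no arc of $D$ leaves a closed set*. Suppose the arc $(p,q)$ is added when $(p,q,a)$ is examined, and let $H$ be a closed set containing $p$. By induction, $H$ contains the strong component of $p$, and so it contains $\operatorname{excl}(a)$. By Lemma 5(b), $\operatorname{dupl}(a)\subseteq H$ and $Ha^{-1}$ is closed.

If the candidate came from (R1), then $q\in\operatorname{dupl}(a)\subseteq H$. Otherwise $(p,q)=(p'a,q'a)$ for an earlier arc $(p',q')$. Since $p'\in Ha^{-1}$, induction gives $q'\in Ha^{-1}$, so again $q\in H$. This proves the claim, and it follows that every nonempty closed set contains a sink.

Now let $V$ be a sink of minimum size in the final digraph, and let $a$ be a letter with $\operatorname{excl}(a)\subseteq V$. Every candidate $(p,q,a)$ with $p\in V$ is ready, so it has been examined. From then on $D$ has contained a path from $p$ to $q$, so $q\in V$.

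For the candidates from (R1), this says that $\operatorname{dupl}(a)\subseteq V$. Hence $|Va^{-1}|=|V|$ by (2). For the candidates from (R2), it says that no arc leaves $Va^{-1}$. So $Va^{-1}$ contains a sink, and by minimality it is itself a sink of minimum size.

By Lemma 5(d), all sinks of minimum size are closed. Therefore
$$\text{the smallest nonempty closed sets are exactly the smallest sinks of the final }D.\tag{3}$$
By Lemma 5(e), the output is $Q$ if the automaton is completely reachable. Otherwise it consists of the complements of all largest unreachable sets.

### Running time

Throughout the run, at most one arc leaves each strong component. Thus the strong components form a forest directed towards its roots, which are the sinks. Indeed, a new arc $(p,q)$ leaves a root $V$, and one of two things happens.

* *Link.* If $q$ is in another tree, the two trees are joined and the strong components do not change.
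* *Contraction.* If $q$ is in the same tree, the components on the path from $q$ to $V$ merge into a single sink.

There are at most $n-1$ links and $n-1$ contractions. So at most $2n-2$ arcs and $3|\Sigma|n$ candidates are ever created.

We keep one union–find structure for the trees and one for the strong components. Each strong component $C$ stores its size and its outgoing arc, if any. For each letter $a$ it also stores $|C\cap\operatorname{excl}(a)|$ and a linked list $L(C,a)$ of the unexamined candidates $(p,q,a)$ with $p\in C$.

Merging two components takes one union and $O(|\Sigma|)$ additions and list concatenations. A contraction follows the stored outgoing arcs and performs one merge per arc followed. There are at most $n-1$ merges in total.

To find ready candidates, we keep a work list of pairs in $Q\times\Sigma$. We insert $(p,a)$ whenever a candidate $(p,q,a)$ is generated. After each contraction we choose a state $p$ of the new component and insert $(p,a)$ for every letter $a$.

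In one iteration we look at a pair $(p,a)$ in the work list and find the component $C$ of $p$. If $C$ is a sink containing $\operatorname{excl}(a)$ and $L(C,a)$ is nonempty, we remove one candidate from $L(C,a)$ and examine it, keeping the pair. Otherwise we delete the pair.

A candidate can become ready only when it is generated or when its component takes part in a contraction. So whenever $L(C,a)$ contains a ready candidate, the work list contains a pair $(p,a)$ with $p\in C$. We may therefore stop when the work list is empty.

Each iteration consumes a candidate or a pair, and there are $O(|\Sigma|n)$ of each. The whole run uses $O(|\Sigma|n)$ space and $O(|\Sigma|n)$ elementary and union–find operations. Union–find on $n$ elements costs $O(\alpha(n))$ amortized time per operation [10]. ∎

## 4. A lemma on growing digraphs

Let the letters of an alphabet $A$, possibly empty, act as permutations of an $N$-element set $X$. Let $\Gamma_1$ be a loopless digraph on $X$ with at least one arc. For $1\le t\le\infty$ put
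$$\Gamma_t=\{(pg,qg):(p,q)\in\Gamma_1,\ g\in A^*,\ |g|<t\}.$$
Let $C_1,\dots,C_m$ be the weak components of $\Gamma_\infty$. They are permuted by $A$.

**Lemma 6.** Suppose that every nonempty proper $A$-invariant subset of $X$ is left by an arc of $\Gamma_1$. Then each $C_i$ has at least two elements, and $C_1,\dots,C_m$ are the strong components of $\Gamma_\tau$, where
$$\tau=\lfloor 3N/2\rfloor-m.$$

*Proof.* The complement of an invariant set is invariant, so the hypothesis is preserved when all arcs are reversed.

*Step 1: the digraph $\Gamma_N$.* Every orbit contains the tail of an arc of $\Gamma_1$ and the head of an arc of $\Gamma_1$. Within an orbit, any point can be sent to any other by a word of length less than $N$. So in $\Gamma_N$ every vertex has an outgoing arc and an incoming arc, and these are not loops. Hence $|C_i|\ge2$, $m\le N/2$ and $\tau\ge N$.

If $\Gamma_t$ and $\Gamma_{t+1}$ have the same weak components, then every letter maps each of these components into one of them. They are then the weak components of $\Gamma_\infty$. Since $\Gamma_1$ has at most $N-1$ weak components, this happens for some $t<N$. So for all $t\ge N$, the weak components of $\Gamma_t$ are the $C_i$.

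Assume now that the lemma fails. Then for every $t$ with $N\le t\le\tau$, some $C_i$ is not strongly connected in $\Gamma_t$.

*Step 2: for each such $t$, some sink $V_t$ of $\Gamma_t$ is left by an arc of $\Gamma_{t+1}$.* Suppose not, and let $a\in A$. For each sink $V$ of $\Gamma_t$, no arc of $\Gamma_t$ leaves $Va^{-1}$, since the image of such an arc would leave $V$. So $Va^{-1}$ contains a sink of $\Gamma_t$.

The sets $Va^{-1}$ are pairwise disjoint and as numerous as the sinks, so every sink lies in one of them. The union $Y$ of all sinks therefore satisfies $Y\subseteq Ya^{-1}$, and hence $Y=Ya^{-1}$.

Thus $Y$ is invariant. No arc of $\Gamma_1$ leaves it, so $Y=X$. But then every strong component of $\Gamma_t$ is a sink, so the strong and weak components coincide. This is a contradiction.

By symmetry, some source $W_t$ of $\Gamma_t$ is entered by an arc of $\Gamma_{t+1}$.

*Step 3: the $2(\tau-N+1)$ sets $V_t,W_t$ are distinct.* Each of them lies in some $C_i$. It is a proper subset of $C_i$, because an arc of $\Gamma_\infty$ leaves or enters it. It has at least two elements by Step 1.

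The $V_t$ are distinct, since $t+1$ is the first time at which an arc leaves $V_t$. Likewise the $W_t$ are distinct. If $V_s=W_t$, then no arc of $\Gamma_{\min(s,t)}$ enters or leaves this set. That is impossible, because it is a nonempty proper subset of a weak component of $\Gamma_{\min(s,t)}$.

*Step 4: counting.* All these sets are strong components in one increasing sequence of digraphs, so any two are nested or disjoint. Take those contained in $C_i$, together with $C_i$ and its singletons. Under inclusion they form a rooted tree with $|C_i|$ leaves in which every inner node has at least two children. Such a tree has at most $|C_i|-2$ inner nodes other than the root. Summing over $i$ gives
$$2(\tau-N+1)\le N-2m .$$
So $\tau\le 3N/2-m-1$, contrary to the definition of $\tau$. ∎

## 5. Proof of Theorem 2

For a partition $P$ of $Q$ define
$$\omega(P)=\sum_{B\in P,\ |B|\ge2}\left(\tfrac32|B|-1\right).$$
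Merging two blocks increases $\omega$ by $2$, $\frac32$ or $1$, according as two, one or none of them are singletons.

Call $P$ *certified* if there is an integer $t$ with $0\le t\le\omega(P)$ such that every member of $\mathcal E_t$ is a union of blocks of $P$. The partition into singletons is certified with $t=0$.

**Claim.** If $P\ne\{Q\}$ is certified, then so is some strictly coarser partition.

The claim implies that $\{Q\}$ is certified. So $\mathcal E_t\subseteq\{\emptyset,Q\}$ for an integer $t\le\frac32n-1$, which is the first assertion of the theorem. For the second, choose a letter $a$ and a state $q$ with $|qa^{-1}|\ge2$. At most $n-2$ extensions turn $qa^{-1}$ into $Q$, giving a reset word of the stated length.

*Proof of the claim.* Let $t$ certify $P$. Call a letter $a$ *inner* if $\operatorname{excl}(a)\cup\operatorname{dupl}(a)$ is contained in one block. Permutation letters are inner. For an inner letter, the nonzero terms of (1) all come from one block, and their sum is zero. Hence
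$$|Ha^{-1}|=|H|\quad\text{if $a$ is inner and $H$ is a union of blocks.}\tag{4}$$

**Case 1: some inner letter $a$ sends two states $p,q$ of one block to different blocks.**

Let $H\in\mathcal E_{t+1}$. It is a union of blocks, so $Ha^{-1}\in\mathcal E_t$ by (4) and Lemma 5(a). Thus $Ha^{-1}$ is also a union of blocks, and $pa\in H$ iff $qa\in H$. Merging the blocks of $pa$ and $qa$ therefore gives a partition certified by $t+1$.

**Case 2: every inner letter maps each block into a block.**

Let $A$ be the set of inner letters. By (4), each block has a nonempty preimage under each $a\in A$. So $a$ induces a surjection of $P$, which must be a permutation. It follows that for every block $B$, the set $Ba^{-1}$ is a block of size $|B|$. For $g\in A^*$, write $B\cdot g$ for the block containing $Bg$.

Call a pair $(B,B')$ of distinct blocks a *seed* if some letter $b$ has $\operatorname{excl}(b)\subseteq B$ and $\operatorname{dupl}(b)\cap B'\ne\emptyset$. We check that *every $A$-orbit in $P$ contains the first entry of a seed*.

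* Assume hypothesis 1, and suppose an orbit contains no such entry. For a block $B$ in this orbit, every letter $a$ with $\operatorname{excl}(a)\subseteq B$ has $\operatorname{dupl}(a)\subseteq B$. Such a letter is inner, so $Ba^{-1}$ is in the same orbit. By Lemma 5(d), $B$ is closed, which contradicts Lemma 5(e).
* Assume hypothesis 2. There is only one orbit. If all letters were inner, they would all permute $P$, and there would be no reset word. So some letter $b$ is not inner. It has rank $n-1$, so $\operatorname{excl}(b)$ and $\operatorname{dupl}(b)$ are singletons in different blocks. They give a seed.

Consequently, the digraph that the seeds induce on the orbits has a directed cycle, possibly a loop. Let $X\subseteq P$ be the union of the orbits on this cycle, and let $\Gamma_1$ consist of the seeds forming the cycle. Lemma 6 applies. It gives components $C_1,\dots,C_m$, each consisting of at least two blocks, that are strongly connected in $\Gamma_\tau$, where
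$$\tau\le\sum_{i=1}^m\left(\tfrac32|C_i|-1\right).$$

Form $P'$ by merging the blocks within each $C_i$. It is strictly coarser than $P$. The $i$-th new block has at least $|C_i|$ states, so $\tau\le\omega(P')$. Also $t\le\omega(P)\le\omega(P')$. It remains to show that every $H\in\mathcal E_{\max(t,\tau)}$ is a union of blocks of $P'$.

Such an $H$ is a union of blocks of $P$. Consider an arc $(B\cdot g,B'\cdot g)$ of $\Gamma_\tau$, where $|g|<\tau$ and the seed $(B,B')$ is given by a letter $b$. Suppose that $B\cdot g\subseteq H$.

The set $Hg^{-1}$ is a union of blocks and has size $|H|$, so it lies in $\mathcal E_1$ by Lemma 5(a). It contains $B$, and hence $\operatorname{excl}(b)$. By (2) it contains $\operatorname{dupl}(b)$, and hence all of $B'$. So $H$ meets the block $B'\cdot g$ and therefore contains it.

Thus no arc of $\Gamma_\tau$ leaves $\{B\in X:B\subseteq H\}$. This set is therefore a union of some of the $C_i$, as required. ∎

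## 6. Proof of Theorem 3

In part 1, let $A$ be the set of permutation letters. In part 2, let $A=\{c\}$, where $c$ is an $n$-cycle. In both cases $A$ acts transitively.

We construct $A$-invariant partitions $P_0,\dots,P_J$, each strictly coarser than the preceding one, from the partition into singletons to $P_J=\{Q\}$. By transitivity, the blocks of $P_j$ have a common size $b_j$, and $b_{j+1}$ is a proper multiple of $b_j$. Put $m_j=n/b_j$ and
$$\tau_j=\begin{cases}\lfloor 3m_j/2\rfloor-m_{j+1}&\text{in part 1,}\\ m_j&\text{in part 2,}\end{cases}\qquad t_j=\sum_{i<j}\tau_i .$$
The partitions will satisfy:
$$\text{every member of }\mathcal F_{t_j}\text{ is a union of blocks of }P_j.\tag{5}$$

This is trivial for $j=0$. Suppose it holds for some $P_j\neq\{Q\}$. The blocks of $P_j$ are not closed. By Lemma 5(d), there are a block $B$ and a letter $a$ with $\operatorname{excl}(a)\subseteq B$ for which one of the following holds.

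* $\operatorname{dupl}(a)\not\subseteq B$. Choose $q\in\operatorname{dupl}(a)\setminus B$.
* $\operatorname{dupl}(a)\subseteq B$, but $Ba^{-1}$ is not a block. Since $|Ba^{-1}|=b_j$ by (2), some block meets $Ba^{-1}$ and also contains a state $p\notin Ba^{-1}$. Put $q=pa$.

Let $B'$ be the block of $q$, so that $B'\ne B$. In either case, Lemma 5(b) and (5) show that every member of $\mathcal F_{t_j+1}$ containing $B$ contains $q$, and hence $B'$.

Apply Lemma 6 to $X=P_j$ and $\Gamma_1=\{(B,B')\}$. Merging the blocks in each component of $\Gamma_\infty$ gives a strictly coarser $A$-invariant partition $P_{j+1}$. These components are strongly connected in $\Gamma_{\tau_j}$. In part 1 this is the conclusion of the lemma. In part 2 it holds because $c^{m_j}$ acts trivially on $P_j$, so that $\Gamma_{m_j}=\Gamma_\infty$.

Let $H\in\mathcal F_{t_{j+1}}$, and let $g\in A^*$ have length less than $\tau_j$. By Lemma 5(b), $Hg^{-1}\in\mathcal F_{t_j+1}$, so $Bg\subseteq H$ implies $B'g\subseteq H$. Hence $H$ is a union of blocks of $P_{j+1}$. This completes the construction.

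Now let $1\le h<n$, and let $i$ be the least index with $b_i\nmid h$. By (5), every set of size $h$ is properly shrunk by a word of length at most
$$t_i=\sum_{j:\ b_j\mid h}\tau_j .$$

Starting from $S$, apply such proper extensions until $Q$ is obtained. Concatenating the words in reverse order gives a word that reaches $S$. The complements of the sets extended along the way have distinct sizes in $\{1,\dots,K\}$, where $K=n-k$. So the total length is at most
$$\sum_{j<J}\left\lfloor K/b_j\right\rfloor\tau_j.\tag{6}$$

In part 1, the inequality $b_{j+1}\ge2b_j$ gives
$$\frac{\tau_j}{b_j}\le\frac{3m_j}{2b_j}-\frac{m_{j+1}}{b_j}\le\frac32\left(\frac{m_j}{b_j}-\frac{m_{j+1}}{b_{j+1}}\right).$$
The sum telescopes, so (6) is at most $\frac32nK$.

In part 2 we have $\tau_j=n/b_j$ and $b_j\ge2^j$. So (6) is at most
$$n\sum_{j\ge0}2^{-j}\lfloor K/2^j\rfloor\le nK\sum_{j\ge0}4^{-j}=\tfrac43nK.\qquad∎$$

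## 7. Proof of Proposition 4

Put $r=\lfloor\frac12\log_2n\rfloor$ and $h=2^r$. On $Q=\mathbb Z_n$ define the permutation
$$\sigma(q)=\begin{cases}2q-h&\text{if }0\le q<n/2,\\ 2q+1-h&\text{if }n/2\le q<n.\end{cases}$$
The letter $c$ acts by $q\mapsto q+1$. The letter $a$ sends $\sigma(q)$ to $q$ for $q\ne0$, and sends $\sigma(0)$ to $n/2$. Then $\operatorname{excl}(a)=\{0\}$ and $\operatorname{dupl}(a)=\{n/2\}$. Moreover,
$$Ha^{-1}=\{2q-h,\ 2q+1-h:q\in H\}\quad\text{whenever }H+n/2=H.\tag{7}$$

*Complete reachability.* The smallest nonempty closed sets are pairwise disjoint by (3), and translations permute them by Lemma 5(b). They are therefore the cosets of a subgroup $G$ of $\mathbb Z_n$. Since $0\in G$, Lemma 5(b) and (2) show that $n/2\in G$ and that $Ga^{-1}$ is closed of size $|G|$. So $Ga^{-1}$ is a coset of $G$. By (7) it contains $-h$ and $1-h$, whence $G=Q$. The automaton is completely reachable by Lemma 5(e).

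*The lower bound.* For $0\le i\le r$ put $d_i=2^in/h$. Say that a set has *type $i$* if it is the image in $\mathbb Z_n$ of $I+d_i\mathbb Z$, where $I$ consists of $2^i$ consecutive integers. All these sets have size $h$. Those of type $i<r$ are invariant under adding $n/2$.

Let $w$ properly shrink a set of type 0. Read $w$ from right to left, taking preimages. A letter $c$ shifts the current set by $-1$ and preserves its type. By Lemma 5(c), as long as the size has not dropped, the current set contains $0$ whenever $a$ is read.

Suppose $a$ is read at a set of type $i<r$. We may choose $I$ to contain $0$. By (7), the next set has type $i+1$, with its interval contained in
$$[\,2-2^{i+1}-h,\ 2^{i+1}-1-h\,]\subseteq[-2h,-1].$$
At least $d_{i+1}-2h$ letters $c$ must then be read before the set contains $0$ again.

The first $r$ letters $a$ do not change the size, so $w$ contains at least $r+1$ of them. Therefore
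$$|w|\ge\sum_{i=1}^r(d_i-2h)=2n-\frac{2n}{h}-2hr=2n-O(\sqrt n\log n).$$
The complement of a set of type 0 is the required subset. ∎

## References

1. E. A. Bondar, M. V. Volkov, *Completely reachable automata*, DCFS 2016, LNCS 9777, 1–17.
2. D. Casas, M. V. Volkov, *Binary completely reachable automata*, LATIN 2022.
3. H. Don, *The Černý conjecture and 1-contracting automata*, Electron. J. Combin. 23 (2016).
4. L. Dubuc, *Sur les automates circulaires et la conjecture de Černý*, RAIRO Inform. Théor. Appl. 32 (1998).
5. R. Ferens, M. Szykuła, *Completely reachable automata: a quadratic decision algorithm and a quadratic upper bound on the reaching threshold*, arXiv:2208.05956. Conference version: ICALP 2023, LIPIcs 261, 59:1–59:17.
6. F. Gonze, V. Gusev, B. Gerencsér, R. M. Jungers, M. V. Volkov, *On the interplay between Babai and Černý's conjectures*, arXiv:1704.04047.
7. J. E. Hopcroft, R. M. Karp, *A linear algorithm for testing equivalence of finite automata*, technical report, Cornell University, 1971.
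8. I. K. Rystsov, *Estimation of the length of reset words for automata with simple idempotents*, Cybernet. Systems Anal. 36 (2000).
9. X. Su, *Every finite p-group is a Černý group*, arXiv:2612.02492.
10. R. E. Tarjan, *Efficiency of a good but not linear set union algorithm*, J. ACM 22 (1975), 215–225.
11. Y. Zhu, *Around Don's conjecture for binary completely reachable automata*, arXiv:2402.19089.
12. Y. Zhu, *A quadratic upper bound on the reset thresholds of synchronizing automata containing a transitive permutation group*, arXiv:2407.08135.
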